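\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}
\newtheorem*{rk*}{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\BPS}{\mathcal{BPS}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\al}{\alpha}
\newcommand{\dG}{\overline{\Gamma}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\tW}{\widetilde{W}}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Kac's theorem for Donaldson--Thomas invariants]{Kac's theorem for Donaldson--Thomas invariants of symmetric quivers with potential}
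\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Kac--Moody root multiplicities are lower bounds for the Milnor numbers of BPS sheaves of symmetric quivers, for potentials with no cut or grading. For a very general potential on a doubled graph, the BPS spectrum is exactly the set of positive roots. It is finite, bounded or of exponential growth according as the graph is Dynkin, extended Dynkin or neither.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Our starting point is the formula of Morrison and Nagao \cite{MN} for the motivic Donaldson--Thomas (DT) series of a non-commutative crepant resolution of $XY=Z^{N_0}W^{N_1}$. Their quiver is a doubled cycle with loops at some vertices, and their series has one factor for each positive root of affine type $A$.

\smallskip

Root systems govern several other computations. Bryan, Katz and Leung \cite{BKL} found finite root systems in the invariants of contractible curves, by deforming these into $(-1,-1)$-curves. For compound Du Val singularities, van Garderen \cite{vG} proved that BPS invariants vanish outside a set described by restricted affine roots. For the cubic potential on a tripled quiver, Mozgovoy \cite{Mo} identified the motivic invariants with Kac polynomials, and Davison \cite{Da1,Da2} lifted this to perverse sheaves. Some quasi-homogeneous deformations of such potentials are treated in \cite{DP}, and finite-dimensional Jacobian algebras in \cite{Da3}.

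\smallskip

These results need a special potential: one with a cut, a grading, a contraction or a finite-dimensional Jacobian algebra. For a collection of stable sheaves on an arbitrary Calabi--Yau $3$-fold, the quiver is easy to find, but the potential is usually unknown. One would like to know what the quiver alone says about DT theory, as Kac's theorem \cite{Ka1} does for indecomposable representations.

We show that the root system belongs to the quiver and survives when the special features of the potential are removed. The proof has three steps.
\begin{itemize}
\item In \S\ref{sec:milnor} we prove two semicontinuity statements which go in opposite directions. The Milnor number of a perverse sheaf can only drop under a small deformation of the function. If the function is quasi-homogeneous, the number of skyscraper summands of the vanishing cycles can only rise under a small deformation of the same or higher weight.
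\item In \S\ref{sec:special} we use Davison's theorems to produce one potential with many skyscraper summands.
\item In \S\ref{sec:general} and \S\ref{sec:generic} the second statement spreads this bound over an open set of potentials. The first statement then extends it to all potentials, and also gives the upper bounds.
\end{itemize}

\section*{Main result}

Let $Q$ be a symmetric quiver with vertex set $I$. A potential $W$ is a finite linear combination of oriented cycles. It is \emph{reduced} if they all have length at least $3$. Let $J(W)$ be the Jacobian algebra.

For $0\neq\al\in\N^I$, let $M_\al$ be the moduli space of semisimple representations of $Q$, and let $0\in M_\al$ be the point where all arrows vanish. The BPS sheaf $\BPS_\al(W)$ is a perverse sheaf on $M_\al$ (see \S\ref{sec:bps}). Write $\Omega^*_\al(W)$ for its stalk cohomology at $0$. By the integrality theorem \cite[Theorem A]{DM}, the cohomological DT theory of nilpotent $J(W)$-modules has one factor for each $\al$ with $\Omega^*_\al(W)\ne0$. Define the \emph{Milnor number}
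\[
\mu_\al(W):=\begin{cases}
\infty&\text{if $\supp\BPS_\al(W)$ has positive dimension at $0$,}\\
\dim\Omega^*_\al(W)&\text{otherwise.}
\end{cases}
\]
When it is finite, $\Omega^*_\al(W)$ lies in degree $0$ and $\mu_\al(W)$ is the numerical BPS invariant.

Let $\Gamma$ be a graph on $I$ without loops; multiple edges are allowed. Its double $\dG$ has two opposite arrows for each edge. A \emph{triangle} is a cycle of length $3$ in $\dG$. Let $\Delta_+$ be the set of positive roots of the Kac--Moody algebra of $\Gamma$. Let $m_\al$ be the root multiplicity, with $m_\al=0$ for $\al\notin\Delta_+$.

\begin{thm}\label{thm:A}
Let $Q$ be any symmetric quiver containing $\dG$, and let $W$ be any reduced potential on $Q$ in which no triangle of $\dG$ occurs. Then for all $\al$
\[
\mu_\al(W)\ \geq\ m_\al .
\]
\end{thm}

For $I_r\subset I$, let $Q(\Gamma,I_r)$ be $\dG$ with a loop $r_i$ added at each $i\in I_r$. Call a potential on it \emph{admissible} if it is reduced and, in case $I_r\neq I$, contains no triangle. When $\Gamma$ has no triangles, every reduced potential is admissible. The quivers with potential of \cite{MN} with at least two vertices are of this kind, with $\Gamma$ a cycle.

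Let $\PP_K$ be the vector space of admissible potentials whose cycles have length at most $K$. \emph{Very general} means outside a countable union of proper subvarieties.

\begin{thm}\label{thm:B}
Let $\Gamma$ be connected and let $K$ be large, depending only on $\Gamma$. A very general $W\in\PP_K$ has the following properties.
\begin{enumerate}
\item If $\al\notin\Delta_+$, then $\BPS_\al(W)$ vanishes near $0$.
\item If $\al\in\Delta_+$, then $\dim\Omega^0_\al(W)\geq m_\al>0$.
\item If $\al$ is a real root, then $\mu_\al(W)=2$ when $\al$ is supported in $I_r$, and $\mu_\al(W)=1$ otherwise.
\item If $\Gamma$ is extended Dynkin, the numbers $\mu_\al(W)$ are bounded.
\end{enumerate}
\end{thm}

The third theorem says what the Milnor numbers count. Choose cycles $c_1,\dots,c_n$ whose traces embed $M_\al$ in $\A^n$, and put $W_t:=W+\sum t_jc_j$.

\begin{thm}\label{thm:C}
Let $Q$ be any symmetric quiver and $W$ any potential.
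\begin{enumerate}
\item If $Q$ has a simple representation of dimension $\al$, the characteristic cycle of the intersection complex of $M_\al$ is irreducible.
\item We have $\mu_\al(W)>0$ if and only if $0$ is a limit of simple $J(W_t)$-modules of dimension $\al$ with $t\to0$.
\item If $\mu_\al(W)$ is finite, it is the number of simple $J(W_t)$-modules of dimension $\al$ in a small neighbourhood of $0$, for general small $t$. These modules have no self-extensions.
\end{enumerate}
\end{thm}

The three theorems are proved in \S\ref{sec:general}, \S\ref{sec:generic} and \S\ref{sec:cc} respectively.

\section*{Corollaries}

Say that numbers $n_\al$ \emph{grow exponentially} if for some $c>1$ we have $n_\al\ge c^{|\al|}$ for infinitely many $\al$, where $|\al|=\sum\al_i$. Theorem \ref{thm:B} and \S\ref{sec:roots} give a trichotomy.

\begin{cor}\label{cor:tri}
For $W$ as in Theorem \ref{thm:B}, we have $\Omega^*_\al(W)\neq0$ if and only if $\al\in\Delta_+$. Moreover:
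\begin{itemize}
\item if $\Gamma$ is Dynkin, finitely many of these spaces are non-zero;
\item if $\Gamma$ is extended Dynkin, infinitely many are non-zero, and their dimensions are bounded;
\item in all other cases their dimensions grow exponentially.
\end{itemize}
\end{cor}

The next two corollaries are proved in \S\ref{sec:app}.

\begin{cor}\label{cor:wild}
Suppose that a symmetric quiver $Q$ contains either four loops at one vertex, or the double of a connected graph without loops or triangles which is neither Dynkin nor extended Dynkin. Then there are exponentially growing integers $n_\al$ such that $\mu_\al(W)\geq n_\al$ for every reduced potential $W$. For each $\al$, every such $W$ has arbitrarily small deformations with at least $n_\al$ rigid simple modules of dimension $\al$ arbitrarily near $0$.
\end{cor}

\begin{cor}\label{cor:curve}
Let $C=\bigcup_{i\in I}C_i$ be a nodal curve with smooth rational components in a smooth projective Calabi--Yau $3$-fold, and let $\Gamma$ be its dual graph. For each $\al\in\Delta_+$, the polystable sheaf $\bigoplus\mathcal O_{C_i}(-1)^{\oplus\al_i}$ lies in the support of the BPS sheaf of \cite{To2}. If it is an isolated point of the support, it contributes at least $m_\al$ to the BPS invariant.
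\end{cor}

Here nothing is assumed about normal bundles or contractibility.

\begin{rk*}
We do not obtain the trichotomy for every symmetric quiver. Some quivers with triangles, or with two or three loops at a vertex, are covered by neither Corollary \ref{cor:tri} nor Corollary \ref{cor:wild}. For imaginary roots we give bounds and not exact values.
\end{rk*}

\section{Root systems}\label{sec:roots}

Let $(\ ,\ )$ be the symmetric Cartan form of $\Gamma$. We use the following facts from \cite{Ka2}.

A real root $\gamma$ satisfies $(\gamma,\gamma)=2$, is primitive and has multiplicity $1$. Every non-zero lattice vector on the ray of an imaginary root is an imaginary root. Now let $\Gamma$ be connected. If it is Dynkin, $\Delta_+$ is finite. If it is extended Dynkin, the imaginary roots are the multiples of one vector $\delta$.

Otherwise there is $\al\in\Delta_+$ with $(\al,\al)<0$, and $\bigoplus_{j\geq1}\mathfrak g_{j\al}$ is a free Lie algebra \cite[Corollary 11.12]{Ka2}. It has at least two generators, since $2\al$ is a root. So the multiplicities grow exponentially.

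The Kac polynomial $a_\al(q)$ of $\Gamma$ satisfies $a_\al(0)=m_\al$, by Hausel's theorem \cite{Ha}.

\section{Milnor numbers of perverse sheaves}\label{sec:milnor}

\subsection{Characteristic cycles}
Let $P$ be a perverse sheaf with $\Q$-coefficients on a closed subvariety $X\subset\A^n$. Its characteristic cycle $\CC(P)$ is an effective conic Lagrangian cycle in $T^*\A^n$. For a polynomial $f$, let $\phi_fP$ be the sum of the perverse vanishing cycle sheaves of $f-c$ over all $c\in\C$. Put $\mu_x(f,P)=\infty$ if $\supp\phi_fP$ has positive dimension at $x$. Otherwise let $\mu_x(f,P)$ be the dimension of the stalk at $x$.

We use three standard results, due to Kashiwara, Ginzburg, L\^e, Sabbah and Massey. They also hold for holomorphic $f$. For the first two see \cite[\S3]{Ma1} and \cite{Ma2}. For the third see \cite[Theorem 2.10]{Ma1} and \cite[\S4]{MRW}.
\begin{itemize}
\item[(M1)] $x\in\supp\phi_fP$ if and only if $(x,d_xf)$ lies on $\CC(P)$.
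\item[(M2)] If $\mu_x(f,P)$ is finite, it is the intersection multiplicity of $\CC(P)$ and the graph of $df$ at $(x,d_xf)$.
\item[(M3)] $\CC(\phi_fP)=\lim_{s\to0}s^{-1}(\CC(P)-df)$, where translation and scaling act on the fibres of $T^*\A^n$.
\end{itemize}

\begin{lem}\label{lem:usc}
Let $f$ vary in a finite-dimensional vector space $\PP$ of polynomials. Then $(x,f)\mapsto\mu_x(f,P)\in\N\cup\{\infty\}$ is Zariski upper semicontinuous.
\end{lem}

\begin{proof}
By (M1) and (M2), this number is the local degree at $(x,d_xf,f)$ of
\[
\CC(P)\times\PP\to\A^n\times\PP,\qquad(x,\xi,f)\mapsto(\xi-d_xf,f).
\]
We take the degree to be $0$ off the cycle and $\infty$ where the map is not quasi-finite. The source is an effective cycle and the target is smooth of the same dimension. The local degree of such a map is upper semicontinuous.
\end{proof}

\begin{lem}\label{lem:iter}
For polynomials $f,g$ and all small $s\neq0$,
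\[
\mu_x(f+sg,P)\leq\mu_x(g,\phi_fP).
\]
\end{lem}

\begin{proof}
Assume that the right side is finite. The left side is the local intersection number of $s^{-1}(\CC(P)-df)$ with the graph of $dg$. Apply (M3) and conservation of number.
\end{proof}

\subsection{Skyscraper summands}
Let $i\colon\{0\}\to X$ be the inclusion of the origin. For a constructible complex $F$, put
\[
\sigma(F):=\operatorname{rank}\bigl(H^0(i^!F)\to H^0(i^*F)\bigr).
\]
If $F$ is perverse, this is the rank of the pairing between $\Hom(\Q_0,F)$ and $\Hom(F,\Q_0)$. So it is the multiplicity of the skyscraper sheaf $\Q_0$ as a direct summand of $F$. We have
\begin{equation}\label{eq:ineq}
\sigma(\phi_fP)\leq\dim H^0(i^*\phi_fP)\leq\mu_0(f,P).
\end{equation}

Suppose that $\C^*$ acts on $\A^n$ with positive weights $w_j$, that it preserves $X$, and that $P$ is equivariant. Put $\|x\|=\max|x_j|^{1/w_j}$. The next lemma is a sheaf-theoretic form of the invariance of linking numbers on a small sphere. It does not require isolated critical points.

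\begin{lem}\label{lem:persist}
Let $f$ be homogeneous of weight $k>0$. There is $\eta>0$ such that
\[
\sigma(\phi_gP)\geq\sigma(\phi_fP)
\]
for every polynomial $g$ satisfying $|g(x)-f(x)|\leq\eta\|x\|^k$ near $0$ in $X$. In particular this holds if $g$ has no terms of weight less than $k$ and its weight $k$ part is close to $f$.
\end{lem}

\begin{proof}
\noindent\underline{Step 1}: For disjoint semialgebraic open sets $U^+,U^-\subset X\setminus\{0\}$, with inclusions $j^\pm$, put
\[
\Phi(U^+,U^-):=\bigl(R\Gamma_{X\setminus U^-}P\bigr)_{X\setminus U^+}.
\]
The outer subscript means restriction followed by extension by zero. There are natural maps
\[
R\Gamma_{X\setminus U^-}P\longrightarrow\Phi(U^+,U^-)\longrightarrow P_{X\setminus U^+}.
\]
The first is an isomorphism on $i^*$. The cone of the second is $Rj^-_*(P|_{U^-})$, because this complex vanishes on $U^+$. So the second is an isomorphism on $i^!$. Thus $i^*\Phi$ depends only on $U^-$, and $i^!\Phi$ depends only on $U^+$.

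Let $(V^+,V^-)$ be another such pair with $U^\pm\subset V^\pm$. In the diagram
\begin{equation}\label{eq:roof}
\Phi(U^+,U^-)\longleftarrow\Phi(U^+,V^-)\longrightarrow\Phi(V^+,V^-)
\end{equation}
the left map is an isomorphism on $i^!$ and the right map is an isomorphism on $i^*$. Hence the map $i^!\to i^*$ for the left term factors through that for the middle term, which in turn factors through that for the right term. Therefore
\begin{equation}\label{eq:mono}
\sigma\bigl(\Phi(U^+,U^-)\bigr)\leq\sigma\bigl(\Phi(V^+,V^-)\bigr).
\end{equation}

\noindent\underline{Step 2}: If $g(0)=0$, then near $0$ we have
\begin{equation}\label{eq:phi}
\Phi\bigl(\{\re g>0\},\{\re g<0\}\bigr)\cong\phi_gP.
\end{equation}
Indeed the left side is the restriction of $R\Gamma_{\{\re g\geq0\}}P$ to $\{\re g=0\}$. On $\{g=0\}$ this is the usual description of vanishing cycles \cite[\S8.6]{KS}. It vanishes at the other points near $0$, since they are not stratified critical points of $g$.

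\noindent\underline{Step 3}: Put $U^\pm_\eta=\{\pm\re f(x)>\eta\|x\|^k\}$, and let $L=\{x\in X\mid\|x\|=1\}$. The sets $U^\pm_\eta$ are invariant under $\mathbb R_{>0}$, so
\[
i^*Rj^-_*(P|_{U^-_\eta})=R\Gamma(L\cap U^-_\eta,P),\qquad
i^!j^+_!(P|_{U^+_\eta})=R\Gamma_c(L\cap U^+_\eta,P)[-1].
\]
Since $L$ is compact, the direct image of $P|_L$ under $\re f$ is constructible on $\mathbb R$. Choose $\eta>0$ such that it is locally constant on $(-2\eta,0)\cup(0,2\eta)$. Then the two complexes above are the same for $\eta$ as for $0$. For $U^\pm=U^\pm_\eta$ and $V^\pm=U^\pm_0$, both maps in \eqref{eq:roof} are therefore isomorphisms on $i^*$ and on $i^!$. By \eqref{eq:phi},
\[
\sigma\bigl(\Phi(U^+_\eta,U^-_\eta)\bigr)=\sigma(\phi_fP).
\]
The hypothesis on $g$ gives $U^\pm_\eta\subset\{\pm\re g>0\}$ near $0$. Since $\sigma$ depends only on germs at $0$, we conclude by \eqref{eq:mono} and \eqref{eq:phi}.
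\end{proof}

\section{BPS sheaves}\label{sec:bps}

\subsection{Quivers and moduli spaces}\label{sec:moduli}
Let $R(Q,\al)$ be the space of representations of $Q$ and let $G_\al=\prod\mathrm{GL}_{\al_i}$. Then $M_\al=M(Q,\al)$ is the affine quotient $R(Q,\al)/\!/G_\al$. Its coordinate ring is generated by traces of cycles \cite{LP}. The simple representations form a smooth open subset $M^s_\al$.

Let $\IC_\al$ be the intersection complex of $M_\al$ if $M_\al^s\neq\emptyset$, and $0$ otherwise. Let $f_W$ be the function $\Tr W$ on $M_\al$. Following \cite{MR,DM}, put
\[
\BPS_\al(W):=\phi_{f_W}\IC_\al.
\]
Thus $\mu_\al(W)=\mu_0(f_W,\IC_\al)$. We also put $\sigma_\al(W):=\sigma(\BPS_\al(W))$. Positive weights on the arrows give a $\C^*$-action as in Lemma \ref{lem:persist}.

We recall the local structure of $M_\al$ from \cite{LP}. Let $x=\bigoplus S_j^{\oplus\beta_j}$, with the $S_j$ simple and distinct. A Luna slice at $x$ is $R(Q_x,\beta)$, where $Q_x$ has $\dim\Ext^1_{\C Q}(S_j,S_k)$ arrows from $j$ to $k$. This quiver is again symmetric. The slice gives an isomorphism of analytic germs $(M(Q_x,\beta),0)\cong(M_\al,x)$, which preserves stabilizers and hence the sheaves $\IC$.

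\begin{lem}\label{lem:bertini}
Let $P$ be a perverse sheaf on $M_\al$. If $K$ is large, a general linear combination $h$ of the cycles of lengths $4,\dots,K$ has $\mu_0(f_h,P)<\infty$.
\end{lem}

\begin{proof}
If $\Tr c^k$ vanishes at $x$ for all cycles $c$ and all $k\geq4$, then every cycle acts nilpotently and $x=0$. So for large $K$ our linear system has no base points on $M_\al\setminus\{0\}$. By Bertini's theorem, $\{f_h=0\}$ is transverse there to a Whitney stratification adapted to $P$.
\end{proof}

\subsection{Quadratic terms}
Let $Q'\subset Q$ be a symmetric subquiver with the same vertices. The remaining arrows consist of opposite pairs $b,b^*$ and loops $r$. Put $W_2=\sum bb^*+\sum r^2$. The following is well known.

\begin{lem}\label{lem:mass}
For a potential $W'$ on $Q'$ and $s\neq0$, the sheaf $\BPS_\al(W'+sW_2)$ is the direct image of $\BPS_\al(W')$ under $M(Q',\al)\hookrightarrow M(Q,\al)$.
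\end{lem}

\begin{proof}
Let $p\colon\mathfrak M\to M_\al$ be the map from the stack of representations. Integrality for the zero potential, together with the commutation of $p_*$ with vanishing cycles \cite{DM}, gives
\[
\BPS_\al(W)={}^p\mathcal H^1\bigl(p_*\phi_{\Tr W}\Q_{\mathfrak M}[\dim\mathfrak M]\bigr).
\]
Now $\Tr W_2$ is a non-degenerate quadratic form in the remaining arrows, and $G_\al$ is connected. By the Thom--Sebastiani theorem, the vanishing cycle sheaf on the stack for $Q$ is the direct image of the one for $Q'$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}\label{sec:cc}
Suppose that the conormal variety of some irreducible $Z\subsetneq M_\al$ occurs in $\CC(\IC_\al)$. Then $Z$ does not meet $M^s_\al$. Take a general point $x=\bigoplus S_j^{\oplus\beta_j}$ of $Z$, so that $|\beta|\geq2$, and pass to the local model $M(Q_x,\beta)$.

The points of $Z$ near $x$ have the same stabilizer as $x$. In the local model they therefore lie in the affine space $T$ on which loops act by scalars and all other arrows vanish. The connected group $T$ acts on $M(Q_x,\beta)$ by translation and preserves each component of $\CC(\IC_\beta)$. Hence the germ of $Z$ is the germ of $T$, and $\CC(\IC_\beta)$ contains every covector at $0$ which vanishes on $T$.

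Let $W_2$ be the quadratic potential formed from all the arrows of $Q_x$. The restriction of $f_{W_2}$ to $T$ is a quadratic form, so $d_0f_{W_2}$ is such a covector. By (M1), $\BPS_\beta(W_2)\neq0$. But Lemma \ref{lem:mass} identifies this sheaf with the BPS sheaf of a quiver without arrows, which is zero since $|\beta|\ge2$. This proves (1).

If $M_\al^s$ is empty, (2) and (3) are trivial. Otherwise $\CC(\IC_\al)$ is the closure $\Lambda$ of the conormal bundle $\Lambda^s$ of $M^s_\al$. Extend $f_W$ to $\A^n$ and consider
\[
\Lambda\to\A^n,\qquad(x,\xi)\mapsto t=\xi-d_xf_W.
\]
The points of $\Lambda^s$ over $t$ are the critical points of $f_{W_t}$ on $M_\al^s$, that is, the simple $J(W_t)$-modules. Now (M1) gives (2).

If $\mu_\al(W)$ is finite, it is the local degree of this map by (M2). A general $t$ is a regular value and is not in the image of $\Lambda\setminus\Lambda^s$. So its preimages are simple modules $x$ at which the Hessian is non-degenerate. The kernel of the Hessian is $\Ext^1_{J(W_t)}(x,x)$, and (3) follows. \qed

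\subsection{The tripled quiver}
Orient $\Gamma$, and let $\rho_i$ be the component at $i$ of $\sum_a[a,a^*]$. The preprojective algebra is $\Pi=\C\dG/(\rho_i)$. Put
\[
\tQ=Q(\Gamma,I),\qquad\tW=\sum_{i\in I}r_i\rho_i.
\]
We need the following results of Davison \cite{Da1,Da2}. The third comes from the wall-crossing isomorphism for BPS sheaves \cite{To2}.
\begin{itemize}
\item[(B1)] $\BPS_\al(\tW)$ is supported on $M(\dG,\al)\times\A^1$, where all the loops act by one scalar $z\in\A^1$. There it equals $\B_\al\boxtimes\Q_{\A^1}[1]$, with $\B_\al$ a semisimple perverse sheaf.
\item[(B2)] $\sum_j\dim H^j(M(\dG,\al),\B_\al)\,q^{j/2}=a_\al(q^{-1})$.
\item[(B3)] For any King stability parameter $\theta$ with $\theta\cdot\al=0$, each point of $\supp\B_\al$ is the semisimplification of a $\theta$-semistable $\Pi$-module.
\item[(B4)] If $\Gamma$ is extended Dynkin, $\B_{n\delta}$ is the direct image of $\B_\delta$ under the embedding $x\mapsto x^{\oplus n}$.
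\end{itemize}

\begin{lem}\label{lem:B}
We have $\sigma(\B_\al)=m_\al$. If $\al$ is not an imaginary root, then $\B_\al=\Q_0^{\oplus m_\al}$.
\end{lem}

\begin{proof}
The potential $\tW$ is invariant when the arrows of $\dG$ have weight $1$ and the loops have weight $-2$. So $\B_\al$ is equivariant for a contracting action, and its cohomology is its stalk at $0$. By (B2), this stalk has dimension $a_\al(0)=m_\al$ in degree $0$. The only simple perverse sheaf with non-zero stalk at $0$ in degree $0$ is $\Q_0$. This proves the first claim.

For the second, it suffices to show that $\supp\B_\al$ has at most one point, since that point must be fixed by $\C^*$. Take $\theta$ general. Any stable factor of a $\theta$-semistable $\Pi$-module of dimension $\al$ then has dimension $\beta$ proportional to $\al$.

Suppose that such a factor exists. The moment map is a submersion at it. So for a general $\lambda\in\beta^\perp$, the equations $\rho_i=\lambda_i$ have a solution of dimension $\beta$. By \cite[Theorem 3.3]{CB1} and \cite{Ka1}, $\beta$ is a sum of roots orthogonal to $\lambda$. Hence the ray of $\al$ contains a root $\gamma$. It is real, because $\al$ is not an imaginary root.

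For $\Pi$-modules $E,F$ we have \cite[Lemma 1]{CB2}
\[
\dim\Ext^1(E,F)=\dim\Hom(E,F)+\dim\Hom(F,E)-(\dim E,\dim F).
\]
This shows that every such stable factor has dimension $\gamma$, and that any two of them are isomorphic. Now apply (B3).
\end{proof}

\section{The lower bound: special case}\label{sec:special}

In this section $Q=Q(\Gamma,I_r)$. For $s\neq0$, the substitution $r_i\mapsto r_i-\rho_i/2s$ is an automorphism of $\C\tQ$, and it transforms
\begin{equation}\label{eq:square}
r_i\rho_i+sr_i^2\quad\text{into}\quad sr_i^2-\frac{1}{4s}\rho_i^2 .
\end{equation}
By Lemma \ref{lem:mass} we may then delete the loop $r_i$, provided that it occurs nowhere else in the potential.

\begin{prop}\label{prop:special}
Fix $\al$, and let $s\ne0$ be small.
\begin{enumerate}
\item If $\al$ is not supported in $I_r$, then $\sigma_\al(W_0)\geq m_\al$ for
\[
W_0=\sum_{i\in I_r}r_i\rho_i-\frac1{4s}\sum_{i\notin I_r}\rho_i^2 .
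\]
\item If $\al$ is supported in $I_r$, then $\sigma_\al(W_0)\geq2m_\al$ for
\[
W_0=\sum_{i\in I_r}(r_i\rho_i+sr_i^3).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Write $r_i=r_i'+z$, with $z$ a scalar and $\sum_i\Tr r'_i=0$. This splits $M(\tQ,\al)=M'\times\A^1$, and $\IC_\al=\IC'\boxtimes\Q_{\A^1}[1]$. The function $f=\Tr\tW$ does not depend on $z$, because $\sum\Tr\rho_i=0$. By (B1) and Lemma \ref{lem:B},
\[
\sigma(\phi_f\IC')=m_\al.
\]

(1) Give the arrows of $\dG$ weight $1$ and the loops weight $2$, so that $f$ has weight $4$. Put $A=\sum_{i\notin I_r}\al_i>0$. Completing the square in $z$ gives
\[
\sum_{i\notin I_r}\Tr r_i^2=A(z+\ell)^2+q,
\]
where $\ell$ and $q$ are functions on $M'$ of weights $2$ and $4$. Lemma \ref{lem:persist} gives $\sigma(\phi_{f+sq}\IC')\geq m_\al$. By the Thom--Sebastiani theorem in the coordinate $z+\ell$,
\[
\sigma_\al\Bigl(\tW+s\sum_{i\notin I_r}r_i^2\Bigr)\geq m_\al.
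\]
Now delete the loops outside $I_r$ by \eqref{eq:square}.

(2) Vertices outside the support of $\al$ play no role, so we may assume $I_r=I$. Give every arrow weight $1$. In the coordinate $u=s^{1/3}z$ we have
\[
\Tr W_0=f+|\al|u^3+3s^{2/3}u\sum\Tr(r_i')^2+s\sum\Tr(r_i')^3 .
\]
By the Thom--Sebastiani theorem, the vanishing cycles of $f+|\al|u^3$ have $\sigma=2m_\al$. The last two terms are small and of weight $3$, so Lemma \ref{lem:persist} applies.
\end{proof}

\section{The lower bound: general case}\label{sec:general}

Let $Q$ be any symmetric quiver containing $\dG$. Give the arrows of $\dG$ weight $1$ and all other arrows weight $2$. A cycle of length at least $3$ has weight at least $4$ unless it is a triangle of $\dG$. So Theorem \ref{thm:A} is contained in the next statement, which also allows some quadratic terms.

\begin{prop}\label{prop:general}
If all the cycles in $W$ have weight at least $4$, then $\mu_\al(W)\geq m_\al$.
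\end{prop}

\begin{proof}
Let $\PP$ be the span of the cycles of weight at least $4$ and length at most $K$, with $K\geq4$ chosen so that $W\in\PP$. Let $W_0$ be the potential on $\dG$ given by Proposition \ref{prop:special}(1) with $I_r=\emptyset$. Let $W_2$ be the quadratic potential on the remaining arrows of $Q$.

The potential $W_0+W_2\in\PP$ is homogeneous of weight $4$, and $\sigma_\al(W_0+W_2)\geq m_\al$ by Lemma \ref{lem:mass}. By Lemma \ref{lem:persist} and \eqref{eq:ineq}, the inequality $\mu_\al\geq m_\al$ holds on a Euclidean neighbourhood of $W_0+W_2$ in $\PP$. This inequality defines a Zariski closed subset by Lemma \ref{lem:usc}. Hence it holds on all of $\PP$.
\end{proof}

\begin{rk}\label{rk:conv}
The same holds for convergent potentials in the sense of \cite{To1}, for which $f_W$ is a holomorphic germ at $0$. We may assume that $\mu_\al(W)$ is finite. Then the equations $\xi=df_W$ generate an ideal of finite colength in the local ring of $\CC(\IC_\al)$. By Nakayama's lemma, this ideal does not change when we truncate $W$ at a large length. So neither does $\mu_\al$.
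\end{rk}

\section{Very general potentials}\label{sec:generic}

We prove Theorem \ref{thm:B}. There are countably many $\al$, so it suffices to prove each assertion on a dense Zariski open subset of $\PP_K$ depending on $\al$. The integer $K$ and the bound in (4) must not depend on $\al$. Put $e_\al=2$ if $\al$ is supported in $I_r$, and $e_\al=1$ otherwise.

\subsection{Lower bounds}
Take $W_0\in\PP_K$ from Proposition \ref{prop:special}, with the weights used in its proof. In both cases $W_0$ is homogeneous, and no admissible cycle has smaller weight. By Lemma \ref{lem:persist} and \eqref{eq:ineq},
\begin{equation}\label{eq:lower}
\dim\Omega^0_\al(W)\geq e_\al m_\al
\end{equation}
on a Euclidean neighbourhood of $W_0$.

The vanishing cycles of $(x,W)\mapsto f_W(x)$ form a constructible complex on $M_\al\times\PP_K$, and their formation commutes with restriction to a general fibre over $\PP_K$. So $\dim\Omega^0_\al(W)$ is constant on a dense Zariski open set. This set meets the neighbourhood above, so \eqref{eq:lower} holds on it. This proves (2).

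\subsection{Upper bounds}
If $\Gamma$ is extended Dynkin, use Lemma \ref{lem:bertini} to choose a potential $h$ on $\dG$ with $C:=\mu_0(f_h,\B_\delta)<\infty$. Otherwise put $h=0$. We take $K\geq4$ so large that $h\in\PP_K$. On $\tQ$ consider
\[
H=\sum_{i\notin I_r}r_i^2+\sum_{i\in I_r}r_i^3+h.
\]
By \eqref{eq:square}, the potential $\tW+sH$ has the same Milnor numbers as
\[
W^{(s)}=\sum_{i\in I_r}(r_i\rho_i+sr_i^3)-\frac1{4s}\sum_{i\notin I_r}\rho_i^2+sh\ \in\PP_K .
\]
On $M(\dG,\al)\times\A^1$ we have
\[
f_H=f_h+\Bigl(\sum_{i\notin I_r}\al_i\Bigr)z^2+\Bigl(\sum_{i\in I_r}\al_i\Bigr)z^3,
\]
and the polynomial in $z$ has Milnor number $e_\al$ at $0$. By Lemma \ref{lem:iter}, (B1) and the Thom--Sebastiani theorem,
\begin{equation}\label{eq:upper}
\mu_\al(W)\leq e_\al\cdot\mu_0(f_h,\B_\al)
\end{equation}
for $W=W^{(s)}$ with $s$ small. By Lemma \ref{lem:usc}, the same bound holds on a dense Zariski open subset of $\PP_K$.

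If $\al$ is not an imaginary root, the right side of \eqref{eq:upper} is $e_\al m_\al$ by Lemma \ref{lem:B}. Together with \eqref{eq:lower}, this proves (1) and (3).

Finally let $\Gamma$ be extended Dynkin and $\al=n\delta$. Since $f_h(x^{\oplus n})=nf_h(x)$, property (B4) gives $\mu_0(f_h,\B_{n\delta})=C$. So $\mu_{n\delta}(W)\leq2C$, which proves (4). \qed

\section{Loops and rational curves}\label{sec:app}

\subsection{Quivers with many loops}

\begin{prop}\label{prop:loops}
Let $Q$ have one vertex and loops $x_1,\dots,x_g$ with $g\geq2$. Let $\Gamma$ be the star with $\binom g2$ leaves. Then $\mu_{|\al|}(W)\geq m_\al$ for every reduced $W$ and every positive root $\al$ of $\Gamma$.
\end{prop}

\begin{proof}
We find $\Gamma$ inside a local quiver of a deformation of $W$.

\noindent\underline{Step 1}: The one-dimensional modules of $F=\sum_k(x_k^3/3-x_k)$ are the sign vectors in $\C^g$, and they are non-degenerate critical points. Let $p_o=(1,\dots,1)$. For $i<j$, let $p_{ij}$ have its minus signs in places $i$ and $j$. We label the centre of $\Gamma$ by $o$ and its leaves by the pairs $ij$. For a potential $V$ of bounded length close to $F$, these points deform to critical points $p_a=p_a(V)$.

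Consider $x=\bigoplus_a p_a^{\oplus\al_a}$. The arrows of $Q_x$ from $a$ to $b\neq a$ correspond to a basis of a complement $N_{ab}$ to $p_a-p_b$ in $\C^g$. Between $o$ and $ij$ we use the complement $\{u_j=0\}$ in both directions. Expanding $V$ on the slice gives a constant plus a potential $V_x$ on $Q_x$ without linear terms. Its quadratic part includes a bilinear form on $N_{o,ij}\times N_{ij,o}$. Let $D_{ij}(V)$ be the determinant of this form.

Suppose that all the $D_{ij}(V)$ vanish. Choose a left and a right null vector of each form as basis elements. They give a copy of $\dG$ in $Q_x$ whose arrows occur in no quadratic term of $V_x$. Since $\Gamma$ has no triangles, Proposition \ref{prop:general} gives
\begin{equation}\label{eq:local}
\mu_x(f_V,\IC_{|\al|})\geq m_\al.
\end{equation}

\noindent\underline{Step 2}: Take $V=F+\sum_{k<l}t_{kl}x_kx_l$, and view $t$ as a symmetric matrix with zero diagonal. The bilinear form above is the restriction of the matrix
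\[
S=\operatorname{diag}(p_o+p_{ij})+t.
\]
The points $p_a$ satisfy $p_{a,k}^2-1+\sum_lt_{kl}p_{a,l}=0$. Subtracting these equations for $o$ and $ij$ gives $S(p_o-p_{ij})=0$. The $i$-th row of this identity yields $S_{ii}=-t_{ij}+O(|t|^2)$. Hence
\[
D_{ij}=-2^{g-2}t_{ij}+O(|t|^2).
\]
By the implicit function theorem, for every $V'$ close to $F$ there is a small $t$ such that all the $D_{ij}$ vanish at $V'+\sum t_{kl}x_kx_l$.

\noindent\underline{Step 3}: Let $W$ be reduced, with cubic part close to $\sum x_k^3/3$. For small $\varepsilon$, apply Step 2 to $V'=\varepsilon^{-3}W(\varepsilon x_1,\dots,\varepsilon x_g)-\sum x_k$, and then undo the scaling. By \eqref{eq:local}, the potential
\[
W-\varepsilon^2\sum x_k+\varepsilon\sum t_{kl}(\varepsilon)x_kx_l
\]
has Milnor number at least $m_\al$ at a point which tends to $0$ with $\varepsilon$. By Lemma \ref{lem:usc}, $\mu_{|\al|}(W)\geq m_\al$. Such $W$ form a non-empty Euclidean open set among the reduced potentials of bounded length. So the same lemma gives the inequality for all of them.
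\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:wild}]
For $g\geq4$ the star has at least six leaves, so it is neither Dynkin nor extended Dynkin. The first claim therefore follows from Proposition \ref{prop:loops}, Theorem \ref{thm:A} and \S\ref{sec:roots}. For the second, Lemmas \ref{lem:bertini} and \ref{lem:usc} give an arbitrarily small reduced deformation of $W$ with $\mu_\al$ finite. Apply the first claim and Theorem \ref{thm:C}(3) to it.
\end{proof}

\begin{rk}
Four loops cannot be replaced by three. The BPS sheaves of $x[y,z]$ are shifted constant sheaves on the space $\A^3$ of scalar triples \cite{Da1}. Lemma \ref{lem:iter}, applied with the perturbation $x^3+y^3+z^3$, and Lemma \ref{lem:usc} show that a very general cubic potential has $\mu_n\leq8$ for all $n$.
\end{rk}

\subsection{Nodal curves}

\begin{proof}[Proof of Corollary \ref{cor:curve}]
The sheaves $E_i=\mathcal O_{C_i}(-1)$ are stable with Euler characteristic $0$. For $i\neq j$, each point of $C_i\cap C_j$ contributes one dimension to $\Ext^1(E_i,E_j)$. So their Ext-quiver is $\dG$ with some loops added.

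By \cite{To1}, the moduli stack near $\bigoplus E_i^{\oplus\al_i}$ is the critical locus of a convergent reduced potential $W$ on this quiver, whose cubic terms are the Yoneda products. Locally, the BPS sheaf of \cite{To2} is $\BPS_\al(W)$.

For distinct $i,j,k$, the complexes $R\mathcal Hom(E_i,E_j)$ and $R\mathcal Hom(E_j,E_k)$ have disjoint supports, since $C$ has no triple points. So the corresponding Yoneda products vanish, and $W$ contains no triangle. Theorem \ref{thm:A} and Remark \ref{rk:conv} give $\mu_\al(W)\geq m_\al$, which is the claim.
\end{proof}

\end{document}
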